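\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\PP{\mathcal P}
\def\HH{\mathcal H}
\def\Id{\mathrm{Id}}
\def\L{\Lambda}
\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}

\title{Metastates in mean-field models without non-degeneracy:\\
existence, universality, and loss of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean-field models with i.i.d.\ site disorder whose energy is a function of a bounded finite-dimensional order parameter. The spin space and the law of the disorder are arbitrary. We prove that the Aizenman--Wehr metastate exists, along the full sequence of volumes, for every real analytic interaction, with no assumption on the minimizers of the free energy. It is the law of a mixture of product states selected by a Gaussian field. For $C^2$ interactions we give a necessary and sufficient condition for existence. We show that either one of the two non-degeneracy conditions of Iacobelli and K\"ulske suffices, and we compute the weights in both cases. Some hypothesis is needed, since there is a finite-type model with a $C^\infty$ interaction and no metastate. We also show that two coexisting phases can carry arbitrary weights.
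\end{abstract}

\noindent{\bf AMS subject classification:} 82B44, 82B26, 60K35, 32B20.

\smallskip
\noindent{\em Keywords:} metastates, mean-field systems, random fields, degenerate minimizers, Gaussian coupling, subanalytic functions.

\section{Introduction}

When several phases of a disordered system coexist, the finite-volume Gibbs measure may move from one phase to another as the volume grows. The metastate of Aizenman and Wehr \cite{AW} and of Newman and Stein \cite{NS} records how likely each limiting state is. Compactness provides metastates along subsequences of volumes. It does not say whether the subsequence matters, or which states occur.

These questions have been answered for several individual mean-field models. They include the random field Curie--Weiss model \cite{APZ,Ku} (see also \cite{KL}), Hopfield models \cite{Ku,BEN}, and, recently, spherical models in random fields \cite{Ko,KK}. The general theorem is due to Iacobelli and K\"ulske \cite{IK}. They let spins and disorder take finitely many values, and they make two assumptions: the free energy has finitely many minimizers, all with positive Hessian, and different minimizers respond differently to a fluctuation of the disorder. The metastate then lives on pure states, whose weights are Gaussian measures of cones. Formentin, K\"ulske and Reichenbachs \cite{FKR} extended this to disorder generated by a finite Markov chain, under the same two assumptions. We know of no general result without them.

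The first assumption excludes critical points and continuous families of phases. The second excludes the breaking of any symmetry which the disorder respects, such as the spin flip in a random crystal field. In this paper we remove both assumptions for analytic interactions, and either one for $C^2$ interactions. We also remove the finiteness of the spin and disorder spaces. The difficulty is that the fluctuations of order $\sqrt n$ no longer decide between the phases. The decision may fall at an intermediate order such as $n^{1/3}$, or at order one, and the central limit theorem alone does not control these orders.

\subsection{The models: bounded order parameter and general local disorder}

The spins $\s(i)$ and the disorder variables $\eta(i)$ take values in Polish spaces $E$ and $E'$. The disorder has law $\P=\pi^{\otimes\infty}$ with $\pi\in\PP(E')$. The a priori measures $\alpha[b]\in\PP(E)$ depend measurably on $b\in E'$. We fix a compact convex set $D\subset\R^d$, a Borel map $S:E\times E'\to D$, and a function $F$ which is $C^2$ on a neighbourhood of $D$.

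\begin{defn}
The order parameter and the Gibbs measure in volume $n$ are
\[
m_n=\frac1n\sum_{i=1}^nS(\s(i),\eta(i)),\qquad
\mu_n[\eta](d\s)=\frac{e^{-nF(m_n)}}{Z_n[\eta]}\prod_{i=1}^n\alpha[\eta(i)](d\s(i)).
\]
\end{defn}

The {\em finite-type} models of \cite{IK} are the case where $E,E'$ are finite, $D=\PP(E)$ and $S(\s,b)=\delta_\s$. The definition also covers Ising, Potts, Blume--Capel and $O(N)$ models with arbitrarily distributed random fields or anisotropies, and Hopfield models with finitely many bounded patterns. In all of these $F$ is a polynomial. The models of \cite{BEN,Ko,KK} involve unbounded patterns or spins and are not covered.

\subsection{The metastate along the full sequence of volumes}

We regard $\mu_n[\eta]$ as a measure on $E^\infty$ by freezing the spins $i>n$ at a fixed value. Spaces of measures carry the weak topology.

\begin{defn}
The AW-metastate {\em exists} if the law of $(\mu_n[\eta],\eta)$ on $\PP(E^\infty)\times(E')^\infty$ converges weakly, as $n\to\infty$, to a probability measure $J$. It is then defined as $\kappa[\eta](d\mu)=J(d\mu\,|\,\eta)$.
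\end{defn}

\subsection{Main Theorem}

We begin with the candidate states. For $h\in\R^d$ put
\[
\ell_b(h)=\log\int e^{h\cdot S(\s,b)}\alpha[b](d\s),\qquad
\gamma_h[b](d\s)=e^{h\cdot S(\s,b)-\ell_b(h)}\alpha[b](d\s).
\]
Let $\L=\int\ell_b\,\pi(db)$, with Legendre transform $\L^*$. The free energy is $\Phi=F+\L^*$, which is $+\infty$ outside $D$. Its minimizers form a non-empty compact set $M^*\subset D$, the set of {\em pure phases}.

It is convenient to smooth $\Phi$. After adding a constant to $F$ and cutting it off away from $D$, we may assume that $\min\Phi=0$ and $F\in C^2_c(\R^d)$. Fix $a\geq1+\sup\|\nabla^2F\|$ and a closed cube $Q$ containing the $1$-neighbourhood of $D$. Define
\[
\Psi(x)=\min_m\Big\{\Phi(m)+\frac a2|m-x|^2\Big\}.
\]
This function is non-negative and vanishes exactly on $M^*$. By Lemma \ref{smooth} below, the equation
\begin{equation}\label{heq}
h+\nabla F(\nabla\L(h))+a\nabla\L(h)=ax
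\end{equation}
has a unique solution $h(x)$, which is $C^1$ in $x$. For $x\in M^*$ it satisfies the mean-field equations $h(x)=-\nabla F(x)$ and $x=\nabla\L(h(x))$. We write
\[
m(x)=\nabla\L(h(x)),\qquad \Sigma(x)=\nabla^2\L(h(x)),\qquad K(x)=a\,\Id+\nabla^2F(m(x)).
\]
For $x\in Q$ and $\lambda\in\PP(Q)$ we define product states and their mixtures by
\[
\mu_x[\eta]=\bigotimes_{i\geq1}\gamma_{h(x)}[\eta(i)],\qquad
\mu_\lambda[\eta]=\int\mu_x[\eta]\,\lambda(dx).
\]
For each $\eta$ the map $\lambda\mapsto\mu_\lambda[\eta]$ is continuous.

\begin{defn}
The {\em stability vector} of $x\in M^*$ is the element $B_x(b)=\ell_b(h(x))-\L(h(x))$ of $L^2(\pi)$. We consider three conditions.
\begin{itemize}
\item[\rm(1)] The matrix $N(x)=\Id+\nabla^2F(x)\Sigma(x)$ is invertible for every $x\in M^*$.
\item[\rm(2)] The map $x\mapsto B_x$ is injective on $M^*$.
\item[\rm(A)] $F$ is real analytic on a neighbourhood of $D$.
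\end{itemize}
\end{defn}

Next we describe the fluctuations of the disorder. Let $R\geq1$ bound $|S|$. On the strip $|\mathrm{Im}\,h|<1/R$ the integral defining $\ell_b$ has real part at least $e^{-R|h|}\cos1$. So $\ell_b$ is holomorphic there, and $|\ell_b(h)|\leq R|h|+2$. Put
\[
U=\Big\{z\in\mathbb C^d:\ |\mathrm{Re}\,z|<2+\max_Q|h(\cdot)|,\ \ |\mathrm{Im}\,z|<\frac1{2R}\Big\}.
\]
Let $\HH$ be the real Hilbert space of holomorphic functions in $L^2(U)$ which are real at real points. Its norm $\|\cdot\|$ controls all derivatives on compact subsets of $U$, and the $\ell_b$ are bounded in $\HH$. Set
\[
\hat\L_n=\frac1n\sum_{i=1}^n\ell_{\eta(i)},\qquad \xi_n=\sqrt n\,(\hat\L_n-\L).
\]
Let $G$ be the centered Gaussian element of $\HH$ with the covariance of $\xi_1$. Let $(e_j)$ be orthonormal eigenvectors for the positive eigenvalues of this covariance, and let $V$ be their closed span. Then $V$ is the support of $G$, and $\ell_b-\L\in V$ for $\pi$-a.e.\ $b$. The coordinates $\langle G,e_j\rangle$ are independent and have bounded densities.

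For $g\in\HH$ let $M_g$ be the set of maximizers of $x\mapsto g(h(x))$ on $M^*$. The geometric lemma of \cite{IK} extends as follows. Its first assertion is a form of the uniqueness of Gaussian maxima, cf.\ \cite{KP}.

\begin{lem}\label{geom}
Almost surely $B_x$ takes a single value $B^*$ on $M_G$. The support of the law of $B^*$ is the closure of the set of extreme points of $\mathcal C=\overline{\mathrm{conv}}\{B_x:x\in M^*\}$.
\end{lem}

\begin{proof}
By the definition of $V$, every finite signed measure $p$ on $M^*$ satisfies
\begin{equation}\label{dual}
\int B_x\,p(dx)=0\quad\Longleftrightarrow\quad\int v(h(x))\,p(dx)=0\ \text{ for all }v\in V.
\end{equation}
The function $s\mapsto\max_{M^*}(G+se_j)\circ h$ is convex, and $e_j(h(x))$ is a subgradient at $0$ for each $x\in M_G$. Since $\langle G,e_j\rangle$ has a density and is independent of the other coordinates, this function is a.s.\ differentiable at $0$. Hence every $e_j\circ h$ is constant on $M_G$, and by \eqref{dual} so is $B_x$.

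Each point of the compact set $\mathcal C$ has the form $\int B_x\,p(dx)$ with $p\in\PP(M^*)$. If $p$ represents $B^*$, then \eqref{dual} with $v=G$ forces $p(M_G)=1$. So $B^*$ is extreme.

Conversely, let $B$ be extreme and $\e>0$. By Choquet's lemma, the open slices of $\mathcal C$ containing $B$ form a neighbourhood base at $B$. So there is $u\in L^2(\pi)$ such that all maximizers of $\langle u,B_x\rangle$ on $M^*$ satisfy $\|B_x-B\|<\e$. These maximizers form the set $M_v$, where $v=\int u(b)(\ell_b-\L)\,\pi(db)\in V$. By compactness the same inequality holds on $M_g$ for all $g$ near $v$. Finally, $G$ charges every neighbourhood of $v$.
\end{proof}

The choice within $M_G$ is made by the probability measures
\begin{equation}\label{lambda}
\lambda_{n,g}(dx)\ \propto\ A_g(x)\,e^{-n\Psi(x)+\sqrt n\,g(h(x))}\,1_Q(x)\,dx,\qquad g\in\HH.
\end{equation}
Here, with $K,\Sigma,h$ evaluated at $x$,
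\[
A_g(x)=\det(\Id+K\Sigma)^{-1/2}\exp\Big(-\frac12\nabla g(h)\cdot(K^{-1}+\Sigma)^{-1}\nabla g(h)\Big),
\]
which is a positive continuous function. We can now state the result.

\begin{thm}\label{main}
Let $G$ be independent of $\eta$.
\begin{itemize}
\item[\rm(a)] For every $C^2$ interaction $F$ and every bounded continuous function $\Xi$ on $\PP(E^\infty)\times(E')^\infty$,
\[
\E\,\Xi(\mu_n[\eta],\eta)-\E\,\Xi(\mu_{\lambda_{n,G}}[\eta],\eta)\longrightarrow0 .
\]
The AW-metastate exists if and only if $\lambda_{n,G}$ converges in law.

\item[\rm(b)] Suppose that {\em at least one} of {\rm(1), (2), (A)} holds. Then $\lambda_{n,G}$ converges almost surely to a probability measure $\lambda_G$ on $M_G$. The AW-metastate exists, and
\begin{equation}\label{kappa}
\kappa[\eta]=\E_G\,\delta_{\mu_{\lambda_G}[\eta]} .
\end{equation}
Under {\rm(2)} the set $M_G$ is a.s.\ a single point, so only pure states occur. Under {\rm(1)} the set $M^*$ is finite, and for $x\in M_G$
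\begin{equation}\label{weights}
\lambda_G(\{x\})\propto\det N(x)^{-1/2}\exp\Big(-\frac12\,v_x\cdot N(x)^{-1}\nabla^2F(x)\,v_x\Big),
\end{equation}
where $v_x=(\nabla G)(h(x))$.

\item[\rm(c)] There is a finite-type model with $F\in C^\infty$ and two pure phases for which the AW-metastate does not exist.
\end{itemize}
\end{thm}

\noindent{\bf Comment.} The main theorem of \cite{IK} is contained in the finite-type case of (b) in which (1) and (2) both hold. Indeed, the minimizers in \cite{IK} are the vectors $(\gamma_{h(x)}[b])_{b\in E'}$ with $x\in M^*$. Their stability vectors agree with ours up to additive constants, so their second condition is (2).

Their first condition implies (1). To see this, suppose that $Nu=0$ with $u\neq0$. Then $\Sigma u\neq0$, so the curve $s\mapsto(\gamma_{h(x)+su}[b])_b$ has a non-zero tangent at $s=0$. Their Hessian takes the value $\Sigma u\cdot Nu=0$ on this tangent.

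When (A) holds and both (1) and (2) fail, $\lambda_G$ is given as the limit of \eqref{lambda}, and we do not claim a closed formula. Its law does not depend on $a$ or $Q$, by Theorem \ref{order}. Example 2 below computes such a limit.

\medskip
The metastate can also be read off from a single realization of the disorder.

\begin{cor}\label{log}
If the AW-metastate exists, in particular under {\rm(1), (2)} or {\rm(A)}, then for $\P$-a.e.\ $\eta$
\[
\frac1{\log L}\sum_{n=1}^L\frac1n\,\delta_{\mu_n[\eta]}\longrightarrow\kappa[\eta]\qquad\text{weakly as }L\to\infty .
\]
\end{cor}

\subsection{Ising and Potts models in random fields}

For many finite spin spaces condition (2) is automatic.

\begin{prop}
Let $E$ be finite and $S(\s,b)=\delta_\s$. Suppose that no non-zero vector of $\R^E$ is orthogonal to $\alpha[b]$ for $\pi$-a.e.\ $b$. Then {\rm(2)} holds for every $F\in C^2$.
\end{prop}

\begin{proof}
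Let $B_x=B_{x'}$, and write $h=h(x)$, $h'=h(x')$. For some $c>0$ we have $\sum_\s(e^{h_\s}-ce^{h'_\s})\alpha[b](\s)=0$ for a.e.\ $b$. Hence $h-h'$ is a constant vector. So $\gamma_h=\gamma_{h'}$, and $x=\nabla\L(h)=\nabla\L(h')=x'$.
\end{proof}

The hypothesis holds for Ising spins in any non-constant random field. It also holds for the Potts fields $\alpha[b](\s)\propto\exp(\beta1_{\s=b})$ with $\beta\neq0$ and $\pi$ of full support on $E'=E$. In these models the metastate exists and lives on pure states for every $C^2$ interaction, however degenerate the minima are.

\subsection{Examples with two phases}\label{examples}

Under the assumptions of \cite{IK}, a model with two phases has the metastate $\frac12\delta_{\mu_+}+\frac12\delta_{\mu_-}$. We show three ways in which this fails in general.

Take $\s=(\s_0,\s_1,\s_2)\in\{\pm1\}^3$ and $S=\s$. Let $b$ be uniform on $\{\pm1\}^2$, and $\alpha[b](\s)\propto e^{b_1\s_1+b_2\s_2}$. Since $m_n$ is a linear function of the empirical measure, these are finite-type models. Writing $z=(z_0,z_1,z_2)$ for the argument of $F$ and $\L^*$, we have
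\[
\L^*(z)=I_0(z_0)+I_1(z_1)+I_1(z_2),\qquad
G(h)=\sum_{i=1,2}\frac{g_i}2\log\frac{\cosh(h_i+1)}{\cosh(h_i-1)},
\]
where $g_1,g_2$ are independent standard Gaussians. The functions $I_0,I_1$ are even, non-negative, and analytic on $(-1,1)$. With $\tau=\tanh1$ and $v=1-\tau^2$ we have $I_1''(0)=1/v$.

The function $I_0(z_0)-z_0^2$ has two non-degenerate global minima $\pm m^*$. In the first two examples $M^*$ consists of $x_\pm=(\pm m^*,0,0)$, and $h(x_\pm)=(\pm2m^*,0,0)$. Therefore $B_{x_\pm}=0$, $M_G=M^*$ and $(\nabla G)(h(x_\pm))=(0,\tau g_1,\tau g_2)$.

\medskip\noindent{\bf Example 1: random mixtures.}
Let $F=-z_0^2+\frac12(1+z_0)z_1^2$. Condition (1) holds. With $k_\pm=1\pm m^*$, formula \eqref{weights} gives
\[
\lambda_G(\{x_\pm\})\propto(1+vk_\pm)^{-1/2}\exp\Big(-\frac{k_\pm\tau^2g_1^2}{2(1+vk_\pm)}\Big).
\]
So the metastate has no atoms. It is carried by proper mixtures, in each of which $x_-$ has the larger share.

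\medskip\noindent{\bf Example 2: pure states with arbitrary weights.}
Let
\[
F=-z_0^2+\sum_{i=1,2}\Big(L_iz_i^4-\frac{z_i^2}{2v}\Big)+(z_0-m^*)^2z_1^2+(z_0+m^*)^2z_2^2 .
\]
For large $L_i$ the function $I_1(u)-u^2/(2v)+L_iu^4$ is positive for $u\neq0$. Near $0$ it is asymptotic to $c_iu^4$, where $c_i=L_i+I_1^{(4)}(0)/24>0$. Hence $M^*=\{x_\pm\}$, and as $y\to0$
\[
\Phi(x_++y)=(1+o(1))\,(py_0^2+c_1y_1^4+qy_2^2)\qquad\text{with }p,q>0 .
\]
Minimizing coordinate by coordinate shows that $\Psi(x_++y)$ has the same form, with other $p,q>0$ and the same $c_1$. By \eqref{deriv} below, $Dh(x_+)$ is diagonal, with entry $1/v$ in the direction $y_1$. So $G(h(x_++y))=l\cdot y+O(|y|^2)$ with $l_1=\tau g_1/v$.

Integrate the unnormalized density \eqref{lambda} over a small neighbourhood of $x_+$. The variables $y_0,y_2$ contribute $O(\log n)$ to the logarithm of this integral. After substituting $y_1=n^{-1/6}u$ we find that the logarithm, divided by $n^{1/3}$, tends to
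\[
\max_u\,(l_1u-c_1u^4)=\tfrac34(4c_1)^{-1/3}|\tau g_1/v|^{4/3}.
\]
The same holds at $x_-$ with $c_2$ and $g_2$. Therefore
\[
\kappa[\eta]=w\,\delta_{\mu_{x_+}[\eta]}+(1-w)\,\delta_{\mu_{x_-}[\eta]},\qquad w=\mathrm{Prob}(c_2g_1^4>c_1g_2^4).
\]
Every $w\in(0,1)$ is attained by a suitable choice of $L_1,L_2$.

\medskip\noindent{\bf Example 3: no metastate.}
This example proves Theorem \ref{main}(c). The mechanism resembles the chaotic temperature dependence of \cite{ER}. For $0<|u|<1/4$ put
\[
w(u)=2+\sin\log\log\frac1{|u|},\quad \phi(\tfrac12+u)=e^{-1/u^2},\quad \phi(-\tfrac12+u)=e^{-w(u)^2/u^2},
\]
and set $\phi(\pm\frac12)=0$. Then $\phi$ is smooth. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ near $\pm\frac12$ and supported in the domain of $\phi$. Let $F$ be the function $\chi(\phi-I_0)+1-\chi$ of $z_0$ alone. Then $F+I_0$ equals $\phi$ near $\pm\frac12$, and it is positive except at these two points.

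The spins $\s_0(i)$ decouple from the disorder. By Stirling's formula, their mean takes the lattice value $z_0$ near $\pm\frac12$ with probability proportional to $(1+o(1))(1-z_0^2)^{-1/2}e^{-n\phi(z_0)}$. All other values have exponentially small probability.

Put $r_n=(\log n)^{-1/2}$. Then $n\phi(-\frac12+u)=n^{1-(w(u)r_n/u)^2}$, and $w(u)=w(r_n)+o(1)$ uniformly for $r_n/2\leq|u|\leq4r_n$. Fix $\delta>0$. Since $1\leq w\leq 3$, the quantity $n\phi(-\frac12+u)$ tends to $0$ uniformly for $|u|\leq(1-\delta)w(r_n)r_n$. It exceeds a positive power of $n$ for $|u|\geq(1+\delta)w(r_n)r_n$. The same holds at $+\frac12$ with $w$ replaced by $1$.

So the masses of the two wells have ratio $w(r_n)+o(1)$, which oscillates between $1$ and $3$. The expectation of $\s_0(1)$ under $\mu_n[\eta]$ is therefore non-random and has no limit. \hfill$\Box$

\subsection{Strategy of proof: smoothing, coupling and tameness}

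Section \ref{sec:order} treats the law of the order parameter, in three steps. First we add a small Gaussian to $m_n$, following Ellis and Newman \cite{EN}. This reduces the model to $\lambda_{n,\xi_n}$ without any local limit theorem.

Second, we replace $\xi_n$ by $G$. They can be coupled at distance $n^{-1/3}$, but they enter \eqref{lambda} multiplied by $\sqrt n$. We show that $\lambda_{n,G}$ is nevertheless stable under perturbations of this size. The proof combines a convexity argument in the spirit of \cite{AW} with the Noetherian property of rings of holomorphic germs.

Third, we prove that $\lambda_{n,g}$ converges for fixed $g$. In the analytic case this rests on the structure of subanalytic volumes \cite{LR,CLR,CM}. For $g=0$ it is the classical problem of zero-temperature limits \cite{Hw}. Integrals with the two scales $n$ and $\sqrt n$ also occur in Bayesian statistics. There, \cite{NW} treats finitely many optimal distributions under a variance condition, which we do not need.

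Section \ref{sec:states} passes to the states and completes the proofs.

\section{The metastate on the level of the order parameter}\label{sec:order}

Let $\rho_n[\eta]\in\PP(D)$ be the law of $m_n$ under $\mu_n[\eta]$. The letter $C$ denotes constants which do not depend on $n$.

\begin{thm}\label{order}
Let $F\in C^2$ and $k\geq1$. For each $n$ one can couple $\eta$ and $G$, with $G$ independent of $(\eta(1),\dots,\eta(k))$, so that $\|\lambda_{n,\xi_n}-\lambda_{n,G}\|_{TV}$ and the Prokhorov distance between $\rho_n[\eta]$ and $\lambda_{n,G}$ tend to $0$ in probability.

Under {\rm(1), (2)} or {\rm(A)}, $\lambda_{n,G}$ converges a.s.\ to a measure $\lambda_G$ as described in Theorem \ref{main}(b). In that case $(\rho_n[\eta],\eta)$ converges in law to $(\lambda_G,\eta)$, with $G$ independent of $\eta$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Reduction to a finite-dimensional integral}

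Put $F_x(m)=F(m)+\frac a2|m-x|^2$, so that $\Id\leq\nabla^2F_x\leq2a\,\Id$. Let $W$ be the Legendre transform of $F_0$. Then $\nabla W$ is the inverse of $\nabla F_0$, and $W$ is $C^2$ with $\nabla^2W\geq\Id/(2a)$. For $L=\L$ or $L=\hat\L_n$ put
\[
\Gamma_L(h)=W(ax-h)+L(h).
\]
This function is uniformly convex. Let $h_L$ be its minimizer, and $m_L=\nabla L(h_L)\in D$.

\begin{lem}\label{smooth}
We have $h_L=-\nabla F_x(m_L)$ and
\begin{equation}\label{psi}
\psi_L(x):=\min(F_x+L^*)=F_x(m_L)+h_L\cdot m_L-L(h_L)=\frac a2|x|^2-\min\Gamma_L .
\end{equation}
In particular $\psi_\L=\Psi$, and $h(x)=h_\L$ is the unique solution of \eqref{heq}. Moreover $h\in C^1$, $\Psi\in C^2$, and
\begin{equation}\label{deriv}
Dh=a(\Id+K\Sigma)^{-1},\qquad\nabla^2\Psi=\big(\Id+\nabla^2F(m(x))\Sigma\big)Dh .
\end{equation}
For $x\in M^*$ we have $m(x)=x$ and $h(x)=-\nabla F(x)$. Under {\rm(A)}, $h$ and $\Psi$ are real analytic on $\R^d$.
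\end{lem}

\begin{proof}
The equation $\nabla\Gamma_L(h)=0$ is equivalent to $ax-h=\nabla F_0(\nabla L(h))$. This is the first claim, and for $L=\L$ it is \eqref{heq}. Since $h_L$ is a subgradient of $L^*$ at $m_L$, the point $m_L$ is the unique minimizer of the strictly convex function $F_x+L^*$. The identities $L^*(m_L)=h_L\cdot m_L-L(h_L)$ and $W(ax-h_L)=(ax-h_L)\cdot m_L-F_0(m_L)$ give \eqref{psi}. If $x\in M^*$, then $x$ itself minimizes $F_x+\L^*$, so $m(x)=x$.

The left side of \eqref{heq} has derivative $\Id+K\Sigma$ in $h$. This matrix is invertible because $K>0$ and $\Sigma\geq0$. The inverse function theorem gives the regularity of $h$ and the formula for $Dh$. By \eqref{psi} we have $\nabla\Psi(x)=a(x-m(x))$, and the remaining claims follow.
\end{proof}

Let $Z$ be a standard Gaussian vector independent of $\s\sim\mu_n[\eta]$, and put $X=m_n+(an)^{-1/2}Z$.

\begin{prop}\label{reduction}
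Fix $k$ and $T$. The following total variation distances tend to $0$, uniformly over all $\eta$ with $\|\xi_n\|\leq T$:
\begin{itemize}
\item[\rm(i)] between the law of $X$ and $\lambda_{n,\xi_n}$;
\item[\rm(ii)] between the laws of $(\s(1),\dots,\s(k))$ under $\mu_n[\eta]$ and under $\mu_{\lambda_{n,\xi_n}}[\eta]$.
\end{itemize}
\end{prop}

\begin{proof}
All error terms are uniform in such $\eta$ and in $x\in Q$. Write $h=h(x)$. Write $\hat h,\hat m,\hat\psi$ for $h_L,m_L,\psi_L(x)$ with $L=\hat\L_n$.

We have $\Gamma_{\hat\L_n}=\Gamma_\L+n^{-1/2}\xi_n$. Uniform convexity gives $|\hat h-h|\leq2an^{-1/2}|\nabla\xi_n(h)|\leq Cn^{-1/2}$. For bounded $u$, Taylor's formula gives
\[
n\big[\Gamma_{\hat\L_n}(h+n^{-1/2}u)-\Gamma_\L(h)\big]
=\sqrt n\,\xi_n(h)+\nabla\xi_n(h)\cdot u+\tfrac12u\cdot(K^{-1}+\Sigma)u+o(1).
\]
Minimizing over $u$ and using \eqref{psi}, we get
\begin{equation}\label{expand}
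-n\hat\psi=-n\Psi(x)+\sqrt n\,\xi_n(h)-\tfrac12\nabla\xi_n(h)\cdot(K^{-1}+\Sigma)^{-1}\nabla\xi_n(h)+o(1).
\end{equation}

The joint law of $(\s,X)$ is proportional to $e^{-nF_x(m_n)}\prod_i\alpha[\eta(i)](d\s(i))\,dx$. Let $P_x=\bigotimes_{i\leq n}\gamma_{\hat h}[\eta(i)]$. By Lemma \ref{smooth} this expression equals $e^{-n\hat\psi}\,w\,P_x(d\s)\,dx$, where
\[
w=\exp\Big(-n\big[F_x(m_n)-F_x(\hat m)-\nabla F_x(\hat m)\cdot(m_n-\hat m)\big]\Big).
\]
Put $Y=\sqrt n\,(m_n-\hat m)$. We have $w\leq e^{-|Y|^2/2}$ and $\hat m=m(x)+o(1)$, and $\nabla^2F$ is uniformly continuous. Hence $w=e^{-Y\cdot KY/2}+o(1)$, uniformly in $\s$.

Under $P_x$ the vector $Y$ is a sum of $n$ independent centered terms bounded by $2Rn^{-1/2}$. Its covariance is $\nabla^2\hat\L_n(\hat h)=\Sigma+o(1)$. The first $k$ terms are negligible. So Lindeberg's theorem gives
\begin{equation}\label{clt}
P_x\big(w\,|\,\s(1),\dots,\s(k)\big)=\det(\Id+K\Sigma)^{-1/2}+o(1),
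\end{equation}
even if $\Sigma$ is singular. Uniformity follows by arguing along sequences on which $x$ converges.

By \eqref{expand} and \eqref{clt}, the density of $X$ on $Q$ is proportional to $1+o(1)$ times that of $\lambda_{n,\xi_n}$. Moreover, $X\notin Q$ requires $|Z|\geq\sqrt{an}$. This proves (i). By \eqref{clt} again, the law of the first $k$ spins given $X=x$ has density $1+o(1)$ with respect to their law under $P_x$. Since $\hat h-h\to0$, the same holds with $\mu_x[\eta]$ in place of $P_x$. Integrating over $x$ proves (ii).
\end{proof}

\subsection{Replacing the disorder by the Gaussian field}

We use the following theorem of Zhai \cite[Theorem 1.1]{Zh}. Consider $n$ i.i.d.\ centered vectors in $\R^q$ of norm at most $\beta$. Their sum, divided by $\sqrt n$, is within quadratic Wasserstein distance $5\beta\sqrt{q/n}\,(1+\log n)$ of the Gaussian with the same covariance.

\begin{lem}\label{coupling}
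Fix $k$. There are couplings of $\eta$ and $G$, with $G$ independent of $(\eta(1),\dots,\eta(k))$, under which $\mathrm{Prob}(\|\xi_n-G\|>n^{-1/3})\to0$.
\end{lem}

\begin{proof}
Cut $U\subset\R^{2d}$ by a grid of mesh $\e=n^{-1/(8d)}$. Let $\Pi$ be the orthogonal projection of $L^2(U)$ onto the functions which are polynomials of degree less than $3d$ on each cell. Its range has dimension at most $Cn^{1/4}$. By Cauchy's estimates, the derivatives of $\ell_b$ of any fixed order are bounded on $U$, uniformly in $b$. Hence
\[
\|(1-\Pi)(\ell_b-\L)\|\leq C\e^{3d}=Cn^{-3/8},
\]
and so $\E\|(1-\Pi)\xi_n\|^2=\E\|(1-\Pi)G\|^2\leq Cn^{-3/4}$.

Couple $\Pi\xi_n$ and $\Pi G$ by Zhai's theorem, and extend this to a coupling of $\eta$ and $G$ by conditional sampling. Then $(\E\|\xi_n-G\|^2)^{1/2}\leq Cn^{-3/8}(1+\log n)$. Finally replace $\eta(1),\dots,\eta(k)$ by independent copies. This changes $\xi_n$ by $O(n^{-1/2})$.
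\end{proof}

The next lemma says that finitely many directions dominate all of $V$. The argument is the one used in Demailly's approximation theorem \cite{De}. If $V=\{0\}$, it and Proposition \ref{stable} are trivial.

\begin{lem}\label{noether}
There are $r$ and $c$ such that for all $\zeta\in V$ and $z,z'\in h(Q)$
\[
|\zeta(z)-\zeta(z')|\leq c\,\|\zeta\|\max_{j\leq r}|e_j(z)-e_j(z')| .
\]
\end{lem}

\begin{proof}
The functions $f_j(z,z')=(e_j(z)-e_j(z'))^2$ are holomorphic on $U\times U$ and non-negative at real points. Point evaluations are locally bounded on $\HH$, so $\sum_j|f_j|$ is locally bounded. By Montel's theorem $f=\sum_jf_j$ converges locally uniformly.

Fix $p\in h(Q)\times h(Q)$. The local ring of holomorphic germs at $p$ is Noetherian; call its maximal ideal $\mathfrak m$. The ideal $\mathcal I$ generated by all the $f_j$ is therefore generated by finitely many of them, say $f_1,\dots,f_{r_p}$. For each $s$, the $s$-jets of elements of $\mathcal I$ form a finite-dimensional space, which is closed. So $f\in\mathcal I+\mathfrak m^{s+1}$ for every $s$, and $f\in\mathcal I$ by Krull's intersection theorem.

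Consequently $f\leq c_p\max_{j\leq r_p}f_j$ at the real points near $p$. By compactness, $f\leq c^2\max_{j\leq r}f_j$ on $h(Q)\times h(Q)$. The Cauchy--Schwarz inequality gives $|\zeta(z)-\zeta(z')|^2\leq\|\zeta\|^2f(z,z')$ there.
\end{proof}

\begin{prop}\label{stable}
In probability,
\[
\sup\big\{\|\lambda_{n,G+\zeta}-\lambda_{n,G}\|_{TV}:\ \zeta\in V,\ \|\zeta\|\leq n^{-1/3}\big\}\longrightarrow0 .
\]
\end{prop}

\begin{proof}
On the event $\|G\|\leq T$, the function $A_G$ lies between two positive constants, and $A_{G+\zeta}/A_G\to1$ uniformly. It therefore suffices to treat the measures $\nu_g$ obtained from \eqref{lambda} by omitting $A_g$. Put
\[
p(g)=\log\int_Qe^{-n\Psi+\sqrt n\,g\circ h}\,dx,\qquad
\Delta(g,\zeta)=p(g+\zeta)+p(g-\zeta)-2p(g)\geq0 .
\]
The density $w=d\nu_{g+\zeta}/d\nu_g$ satisfies $\nu_g(w)=1$ and $\nu_g(1/w)=e^{\Delta(g,\zeta)}$. So by Cauchy--Schwarz
\[
\nu_g(|w-1|)^2\leq\nu_g\big((w-1)^2/w\big)=e^{\Delta(g,\zeta)}-1 .
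\]
By symmetrization,
\[
e^{\Delta(g,\zeta)}-1=\iint\Big[\cosh\Big(\sqrt n\,\big(\zeta(h(x))-\zeta(h(x'))\big)\Big)-1\Big]\nu_g(dx)\,\nu_g(dx').
\]
Let $\delta=cn^{-1/3}$. Applying Lemma \ref{noether} inside the integral gives, simultaneously for all admissible $\zeta$,
\[
e^{\Delta(g,\zeta)}-1\leq\sum_{j\leq r}\big(e^{\Delta(g,\delta e_j)}-1\big).
\]

It remains to show that $\Delta(G,\delta e_j)\to0$ in probability for each fixed $j$. Condition on the other coordinates of $G$, and regard $p$ as a function of $s=\langle G,e_j\rangle$. It is convex and $|p'|\leq C\sqrt n$. Hence
\[
\int_\R\big[p(s+\delta)+p(s-\delta)-2p(s)\big]ds=\delta^2\big[p'(+\infty)-p'(-\infty)\big]\leq C\sqrt n\,\delta^2 .
\]
As $\langle G,e_j\rangle$ has a bounded density, $\E\,\Delta(G,\delta e_j)\leq Cn^{-1/6}$.
\end{proof}

\subsection{Concentration, and the limit under condition (1)}

\begin{lem}\label{local}
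For every $g\in\HH$ and every open set $O\supset M_g$ we have $\lambda_{n,g}(O)\to1$.
\end{lem}

\begin{proof}
Put $f=g\circ h-\max_{M^*}g\circ h$. On the ball of radius $n^{-1/2}$ around a point of $M_g$ we have $-n\Psi+\sqrt nf\geq-C$, because $\Psi\in C^2$ and $f\in C^1$. The open sets $\{t\Psi-f>0\}$ increase with $t$ and cover the compact set $Q\setminus O$. So there is $\delta>0$ such that $t\Psi-f\geq\delta$ on $Q\setminus O$ for all large $t$. Thus $\lambda_{n,g}(Q\setminus O)\leq Cn^{d/2}e^{-\delta\sqrt n}$.
\end{proof}

\begin{lem}\label{morse}
Under {\rm(1)}, $M^*$ is finite, and for every $g\in\HH$ the measures $\lambda_{n,g}$ converge to the measure on $M_g$ with weights \eqref{weights}.
\end{lem}

\begin{proof}
By \eqref{deriv}, $\nabla^2\Psi=N\,Dh$ is invertible on $M^*$, hence positive definite. So the points of $M^*$ are isolated. By Lemma \ref{local} only small neighbourhoods of the points $x\in M_g$ matter. Substitute $x+n^{-1/2}y$ and use dominated convergence. With $v=(\nabla g)(h(x))$, the limiting weight of $x$ is proportional to
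\[
A_g(x)\,\det(\nabla^2\Psi)^{-1/2}\exp\Big(\tfrac12\,v\cdot Dh\,(\nabla^2\Psi)^{-1}Dh^{T}v\Big).
\]
The determinants combine to $a^{-d/2}\det N^{-1/2}$. For the exponent we use
\[
Dh\,(\nabla^2\Psi)^{-1}Dh^T=aN^{-1}(\Id+\Sigma K)^{-1},\qquad(K^{-1}+\Sigma)^{-1}=K(\Id+\Sigma K)^{-1}.
\]
Since $a\,\Id-NK=-\nabla^2F\,(\Id+\Sigma K)$, the difference of these two matrices is $-N^{-1}\nabla^2F$.
\end{proof}

\subsection{The limit for analytic interactions}

Here {\em subanalytic} means globally subanalytic, that is, definable in the real field with restricted analytic functions. A function is {\em constructible} if it is a polynomial in subanalytic functions and in logarithms of positive subanalytic functions. We use three known facts.

\begin{itemize}
\item[(S1)] A subanalytic function of one variable is, for large $u$, either zero or of the form $u^{k/p}\theta(u^{-1/p})$. Here $k$ and $p\geq1$ are integers, $\theta$ is analytic at $0$, and $\theta(0)\neq0$ \cite{vdD}.

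\item[(S2)] The volume of the members of a subanalytic family of bounded subsets of $\R^d$ is a constructible function of the parameters (\cite{CLR}; \cite[Theorem 1.3]{CM}).

\item[(S3)] Let finitely many subanalytic functions of $(u,t)\in(0,\infty)\times(1,\infty)$ be given. There are $u_1$ and a subanalytic function $t_1$ such that, on $\{u>u_1,\ t>t_1(u)\}$, each of them has the form
\[
a_0(u)\,t^{r_0}\,\theta\big(a_1(u)t^{r_1},\dots,a_s(u)t^{r_s}\big).
\]
The $a_i$ are subanalytic and the $r_i$ are rational. The argument of $\theta$ is bounded, and $\theta$ is analytic and non-zero on a neighbourhood of the closure of its range. This is the Lion--Rolin preparation theorem \cite{LR}, in the form \cite[Theorem 2.4 and Remark 2.5]{CM}, on the cylinder which is unbounded in both variables.
\end{itemize}

By (S1), a constructible function of one variable is, at infinity, a polynomial in $\log u$ whose coefficients are Puiseux series. It is therefore eventually zero, or asymptotic to $c\,u^q(\log u)^j$ with $c\neq0$.

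\begin{lem}\label{tauber}
Let $v(u,t)$, for $u>0$ and $t>1$, be constructible, bounded, strictly positive, and non-decreasing in $u$. Then there are $c>0$, $\beta\in\mathbb Q$ and an integer $j_0\geq0$ such that
\[
\int_0^\infty e^{-u}v(u,t)\,du\sim c\,t^{-\beta}(\log t)^{j_0}\qquad\text{as }t\to\infty .
\]
\end{lem}

\begin{proof}
Apply (S3) to the subanalytic functions which occur in $v$. Discard those $a_i$, $i\geq1$, which vanish for large $u$. Boundedness forces $r_i\leq0$ for the others. Choose an integer $L\geq1$ with $t_1(u)<u^L$ for large $u$. Taking $t=u^L$ shows that $a_i(u)u^{Lr_i}$ is bounded for $i\geq1$. For a sufficiently divisible integer $p$ put
\[
y=u^{-1/p},\qquad z=(u^L/t)^{1/p}.
\]
By (S1), $a_i(u)t^{r_i}=a_i(u)u^{Lr_i}z^{-pr_i}$ is analytic at $(y,z)=(0,0)$ for $i\geq1$. So each prepared function is either zero, or a Laurent monomial in $y,z$ times a non-vanishing analytic function. The logarithm of a positive one is a linear combination of $\log u$ and $\log t$, plus an analytic function.

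Hence there is $\delta\in(0,1)$ such that, for $0<y,z\leq\delta$,
\begin{equation}\label{normal}
v(u,t)=u^qt^{-\beta}\sum_{i,j}\theta_{ij}(y,z)(\log u)^i(\log t)^j .
\end{equation}
The sum is finite, and the $\theta_{ij}$ are power series converging near $[-\delta,\delta]^2$. They are not all zero, since $v>0$. A common power of $z$ can be absorbed into $u^qt^{-\beta}$, so we may assume that some $\theta_{ij}(\cdot,0)$ is not identically zero. Let $j_0$ be the largest $j$ for which this happens, and put $\omega(t)=t^{-\beta}(\log t)^{j_0}$.

For $j>j_0$ we have $|\theta_{ij}|\leq Cz=Cu^{L/p}t^{-1/p}$. So for fixed $u\geq u_0:=\delta^{-p}$,
\[
\lim_{t\to\infty}\frac{v(u,t)}{\omega(t)}=u^q\sum_i\theta_{ij_0}(u^{-1/p},0)(\log u)^i .
\]
The right side is non-zero, hence positive, for all large $u$.

We claim that for some $L'$
\begin{equation}\label{dom}
v(u,t)\leq C(1+u)^{L'}\omega(t)\qquad\text{for all }u>0,\ t\geq e .
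\end{equation}
If $u\geq u_0$ and $z\leq\delta$, this follows from \eqref{normal} and the bound on $\theta_{ij}$ for $j>j_0$. If $u\geq u_0$ and $z>\delta$, then $t<u_0u^L$, and it follows from the boundedness of $v$. If $u<u_0$, it follows from $v(u,t)\leq v(u_0,t)$.

For $u<u_0$ the constructible function $v(u,\cdot)$ has power-logarithmic asymptotics. Since $v(u,t)/\omega(t)$ is bounded, it converges in this case too. Dominated convergence finishes the proof.
\end{proof}

\begin{prop}\label{analytic}
Under {\rm(A)}, $\lambda_{n,g}$ converges weakly for every $g\in\HH$.
\end{prop}

\begin{proof}
The functions $\Psi$ and $f=g\circ h$ are analytic near $Q$, so their restrictions to $Q$ are subanalytic. For a closed box $P\subset Q$ with non-empty interior put
\[
H_P(t)=\min_P\,(t^2\Psi-tf),\qquad
v_P(u,t)=\mathrm{vol}\{x\in P:\ t^2\Psi(x)-tf(x)\leq H_P(t)+u\}.
\]
The function $H_P$ is subanalytic. By (S2), $v_P$ satisfies the hypotheses of Lemma \ref{tauber}. Moreover
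\[
Z_P(t):=\int_Pe^{-t^2\Psi+tf}dx=e^{-H_P(t)}\int_0^\infty e^{-u}v_P(u,t)\,du .
\]
Therefore, for some $c>0$, $\beta\in\mathbb Q$ and $j\in\mathbb Z$,
\[
Z_P(t)/Z_Q(t)\sim c\,e^{-(H_P(t)-H_Q(t))}\,t^\beta(\log t)^j .
\]
By (S1), the non-negative function $H_P-H_Q$ either converges or grows like a positive power of $t$. In both cases the ratio has a limit, which lies in $[0,1]$.

Continuous functions on $Q$ are uniform limits of step functions on grids. So the probability measures on $Q$ with density proportional to $e^{-t^2\Psi+tf}$ converge weakly. Now take $t=\sqrt n$ and reweight by the positive continuous function $A_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Take the couplings of Lemma \ref{coupling}. Since $\xi_n-G\in V$ a.s., Proposition \ref{stable} gives $\|\lambda_{n,\xi_n}-\lambda_{n,G}\|_{TV}\to0$ in probability. Next, $\P(\|\xi_n\|>T)\leq C/T^2$ and $X-m_n=(an)^{-1/2}Z$. So Proposition \ref{reduction}(i) gives the statement on $\rho_n[\eta]$.

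By Lemma \ref{local}, all limit points of $\lambda_{n,G}$ are carried by $M_G$. Under (2) this set is a.s.\ a single point, by Lemma \ref{geom}. Under (1) we apply Lemma \ref{morse}, and under (A) Proposition \ref{analytic}. The last assertion follows because $k$ is arbitrary.
\end{proof}

\section{The metastate on the level of the states}\label{sec:states}

Call $\Xi(\mu,\eta)$ {\em local} if, for some $k$, it is a bounded Lipschitz function of $(\eta(1),\dots,\eta(k))$ and of the marginal of $\mu$ on $E^k$, taken with the Prokhorov metric. The space $\PP(E^\infty)\times(E')^\infty$ embeds homeomorphically into $\prod_k\big(\PP(E^k)\times(E')^k\big)$. Hence local functions determine weak convergence to a given probability measure.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Xi$ be local, and take the couplings of Theorem \ref{order} for the corresponding $k$. By that theorem and Proposition \ref{reduction}(ii),
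\[
\E\,\big|\Xi(\mu_n[\eta],\eta)-\Xi(\mu_{\lambda_{n,G}}[\eta],\eta)\big|\longrightarrow0 .
\]
The second term depends only on $G$ and on $(\eta(1),\dots,\eta(k))$, which are independent. So its expectation is the same as for $G$ independent of all of $\eta$.

Consider a subsequence along which the law of $\lambda_{n,G}$ converges to some $\Theta\in\PP(\PP(Q))$. Let $J_\Theta$ be the image of $\Theta\otimes\P$ under $(\lambda,\eta)\mapsto(\mu_\lambda[\eta],\eta)$. This map is continuous in $\lambda$. So for independent $G$ and $\eta$, the law of $(\mu_{\lambda_{n,G}}[\eta],\eta)$ converges to $J_\Theta$ along the subsequence. By the previous paragraph, so does the law of $(\mu_n[\eta],\eta)$. Since $\PP(\PP(Q))$ is compact, this proves the first assertion of (a), and also the ``if'' part of the second.

For the ``only if'' part we show that $J_\Theta$ determines $\Theta$. By Lemma \ref{local}, $\Theta$ is carried by $\PP(M^*)$. For a.e.\ $\eta$ we have $\hat\L_n\to\L$ in $\HH$. For such $\eta$ and every $x\in M^*$, the variable $m_n$ converges in $\mu_x[\eta]$-probability to $\nabla\L(h(x))=x$. Hence each $\lambda\in\PP(M^*)$ is recovered measurably from $(\mu_\lambda[\eta],\eta)$, as the limit law of $m_n$. So if the metastate exists, all subsequential limits $\Theta$ coincide. This proves (a).

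Part (b) follows from Theorem \ref{order}: there $\Theta$ is the law of $\lambda_G$, and $J_\Theta(\cdot\,|\,\eta)$ is \eqref{kappa}. Part (c) is Example 3 of Section \ref{examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
We adapt the variance argument for almost sure central limit theorems \cite{LP}. Let $f_n$ be symmetric functions of $(\eta(1),\dots,\eta(n))$ with $|f_n|\leq1$, and let $l\leq n$. By symmetry, $\mathrm{Cov}(f_l,f_n)$ is unchanged if $f_l$ is replaced by the mean of its copies on $\lfloor n/l\rfloor$ disjoint blocks of sites. So $|\mathrm{Cov}(f_l,f_n)|\leq(2l/n)^{1/2}$. Hence
\[
\frac1{\log L}\sum_{n\leq L}\frac{f_n-\E f_n}{n}
\]
has variance $O(1/\log L)$. It tends to $0$ a.s.\ along $L_j=\lceil e^{j^2}\rceil$. It then does so along all $L$, because $\log L_{j+1}/\log L_j\to1$.

Let $\Theta$ be the limit law of $\lambda_{n,G}$. By Theorem \ref{order} it is also the limit law of $\lambda_{n,\xi_n}$. Apply the above to $f_n=\varphi(\lambda_{n,\xi_n})$, with $\varphi$ in a countable dense subset of the unit ball of $C(\PP(Q))$. We find that the logarithmic averages of $\delta_{\lambda_{n,\xi_n}}$ converge a.s.\ to $\Theta$. Their images under $\lambda\mapsto\mu_\lambda[\eta]$ converge to $\kappa[\eta]$.

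Apply it also to the indicator of $\{\|\xi_n\|>T\}$, for integer $T$. Almost surely the set of such $n$ has upper logarithmic density at most $C/T^2$. For the other $n$, Proposition \ref{reduction}(ii) allows us to replace $\mu_{\lambda_{n,\xi_n}}[\eta]$ by $\mu_n[\eta]$ in local test functions. Now let $T\to\infty$.
\end{proof}

\noindent{\bf Remark (Markov disorder).} Parts (a) and (b) of Theorem \ref{main} also hold in the setting of \cite[Theorems 1 and 2]{FKR}. There $\eta$ is a stationary, irreducible, aperiodic chain on a finite set $E'$, and the asymptotic covariance of its occupation times has rank $|E'|-1$. Let $G$ be the Gaussian limit of $\xi_n$. By the rank condition its support is the same space $V$.

The proof used independence only for the law of large numbers, the bound on $\E\|\xi_n\|^2$, and Lemma \ref{coupling}. The first two are standard for such chains. For the third, the normalized occupation vector is within Prokhorov distance $O(n^{-1/2})$ of its Gaussian limit \cite[Corollary 9.2]{HP}. Strassen's theorem then couples $G$ to a copy $\eta'$ of the chain with the required accuracy. Let $\eta$ run independently until it first meets $\eta'$ after time $k$, and let it follow $\eta'$ afterwards. This changes $\xi_n$ by $O(n^{-1/2})$ in probability, and it makes $G$ independent of $(\eta(1),\dots,\eta(k))$.

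\end{document}
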